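\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,width=15.2cm,top=3cm,bottom=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\ddc}{dd^c}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Alb}{Alb}

\title{\bf The type problem for abelian coverings of compact K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a compact K\"ahler manifold and let $M\to X$ be an abelian covering, defined by a subspace $V$ of $H^1(X,\R)$. We determine when every bounded plurisubharmonic function on $M$ is constant. Our first main result is that this holds if the dimension of each subspace of $V$ is at most twice the generic rank of the corresponding holomorphic $1$-forms. The second is the converse. This extends the classical theorem of Mori on Riemann surfaces to all dimensions. Both proofs rest on a quantitative use of the comparison principle.
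\end{abstract}

\noindent\textbf{\textit{Keywords:}} parabolic manifolds, abelian coverings, comparison principle, Monge--Amp\`ere energy.

\noindent\textbf{\textit{Mathematics Subject Classification 2020:}} 32U05, 32W20, 32Q15.

\section{Introduction}

Let $M$ be a connected complex manifold. We call $M$ \emph{parabolic} if every plurisubharmonic (psh) function on $M$ which is bounded from above is constant \cite{AS}. Such manifolds are called Liouville in \cite{Bost}, and Lin \cite{Lin} calls the version for continuous functions the ultra-Liouville property. The \emph{type problem} asks which manifolds of a given class are parabolic. We consider it for Galois coverings of compact K\"ahler manifolds with abelian deck group.

For Riemann surfaces the answer has been known for seventy years. Mori \cite{Mori} proved that a $\Z^k$-covering of a compact Riemann surface is parabolic if and only if $k\le2$, in agreement with P\'olya's theorem on random walks. The same threshold governs bounded subharmonic functions on abelian coverings of compact Riemannian manifolds of any dimension; see Lyons--Sullivan \cite{LS}, and \cite{VSC} for Varopoulos' extension to arbitrary groups.

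Much less is known for psh functions. Lin \cite{Lin} showed that bounded \emph{holomorphic} functions are constant on every nilpotent covering of a compact complex manifold. For a K\"ahler base, the Riemannian theorem gives parabolicity when $k\le 2$. Even this fails without the K\"ahler assumption, as a $\Z$-covering of an Inoue surface shows. These results are surveyed by Lin--Zaidenberg \cite[Section 1]{LZ}. For $k\ge3$ the covering always has non-constant bounded subharmonic functions, but both types occur, as one sees from tori and from curves. We know of no published criterion which separates them in dimension at least two.

Let $X$ be a compact connected K\"ahler manifold of dimension $n$ and let $p:M\to X$ be a connected Galois covering with abelian group $\Gamma$. Put
$$V:=\mathrm{Hom}(\Gamma,\R)\subset H^1(X,\R).$$
For $v\in V$, let $\alpha_v$ be the holomorphic $1$-form such that $\alpha_v+\bar\alpha_v$ represents $v$. The \emph{rank} of a real subspace $W\subset V$ is
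$$\rk W:=\max_{x\in X}\ \dim_\C\ \mathrm{span}_\C\{\alpha_w(x):w\in W\}.$$
Our first main result is a Liouville theorem.

\begin{theorem}\label{thm-liouville}
Assume that $\dim_\R W\le2\rk W$ for every real subspace $W\subset V$. Then $M$ is parabolic.
\end{theorem}

We stress that $V$ need not be a Hodge substructure of $H^1(X,\R)$, and that $M$ need not contain any entire curve (see Example \ref{ex-product}). Our second main result shows that the condition is necessary and gives its geometric meaning.

\begin{theorem}\label{thm-converse}
The following are equivalent:

(i) $M$ carries a non-constant bounded psh function;

(ii) $\dim_\R W>2\rk W$ for some real subspace $W\subset V$;

(iii) there is a dominant meromorphic map $f:X\dashrightarrow Y$ to a projective manifold such that $\dim_\R\big(V\cap f^*H^1(Y,\R)\big)>2\dim_\C Y$.
\end{theorem}

This solves the type problem for abelian coverings. When $X$ has no irregular fibration, the answer takes the same form as Mori's.

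\begin{corollary}\label{cor-simple}
Assume that the Albanese torus of $X$ is simple and that the Albanese map is generically finite onto its image. Then a $\Z^k$-covering of $X$ is parabolic if and only if $k\le2n$.
\end{corollary}

This applies to smooth complete intersections of ample divisors, of dimension $n\ge2$, in simple abelian varieties. We do not claim that the function in Theorem \ref{thm-converse}(i) can be chosen continuous. We also leave non-abelian groups aside; Example \ref{ex-heis} shows that they behave differently.

Let us describe the proofs. We average a psh function over $\Gamma=\Z^k$ against a Gaussian with covariance matrix $\Sigma$, and enlarge $\Sigma$ one direction at a time, always choosing a direction in which the average is almost constant. If there is no such direction, the minimum of finitely many translates of the averaged function has a bump. A minimum of psh functions is a difference of two psh functions, so the comparison principle of Bedford--Taylor \cite{BT82} converts the bump into a lower bound for a Monge--Amp\`ere mass, in the spirit of the inequalities of B\l ocki \cite{Blocki} and Xing \cite{Xing}.

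For Theorem \ref{thm-liouville}, this lower bound contradicts a Chern--Levine--Nirenberg estimate. For Theorem \ref{thm-converse} we apply it to potentials of bounded energy in the class of $\eps\omega$ on large finite coverings of $X$, and let $\eps\to0$. Their Monge--Amp\`ere mass is concentrated on a small ball, an idea that goes back to Demailly \cite{Dem}.

\medskip
\noindent\textbf{Conventions.} We normalize $\ddc=i\partial\bar\partial$ and fix a K\"ahler form $\omega$ with $\int_X\omega^n=1$. Forms on $X$ are identified with their pull-backs, and volumes are taken with respect to $\omega^n$. The positive constants $c,C$, and those implicit in $\lesssim$ and $O(\cdot)$, depend only on $(X,\omega)$ and on the map $h$ fixed below.

\section{Comparison principle and upper bounds}

In this section we fix the notation and collect the tools from pluripotential theory.

We may assume that $\Gamma=\Z^k$ with $k\geq 1$. Indeed, let $\Gamma_0$ be the torsion subgroup and suppose that $M/\Gamma_0$ is parabolic. If $u$ is a bounded psh function on $M$, the sums of the $\Gamma_0$-translates of $u$ and of $e^u$ are constant. So $u$ and $e^u$ are both pluriharmonic, and $u$ is constant. The converse is clear.

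We identify $V$ with $\R^k$ by the Euclidean product. By Hodge theory there is a pluriharmonic map
$$h:M\to\R^k,\qquad h(\gamma x)=h(x)+\gamma\quad(\gamma\in\Z^k).$$
It is proper, $dh$ is bounded, and $\alpha_v=\partial\langle v,h\rangle$.

The letter $\Sigma$ always denotes a positive definite symmetric $k\times k$ matrix, with orthonormal eigenvectors $e_1,\dots,e_k$ and eigenvalues $R_1^2,\dots,R_k^2$, where $1\le R_1\le\dots\le R_k$. We put $R_{k+1}:=\infty$ and $t_i:=\langle e_i,h\rangle/R_i$. Given $1\le d\le k$, we write
$$t'=(t_1,\dots,t_d),\qquad t''=(t_{d+1},\dots,t_k),\qquad E_d=\mathrm{span}(e_1,\dots,e_d),$$
$$D_{\Sigma,d}:=\{|t'|\le1,\ |t''|\le1\}\subset M,\qquad \Pi_d:=\prod_{i>d}R_i .$$
Terms involving $t''$ are omitted when $d=k$.

\begin{lemma}[Comparison principle]\label{lem-comp}
Let $D\Subset M$ be open, $1\le r\le n$ and $\kappa\ge0$. Let $a,b$ be bounded $\kappa\omega$-psh functions near $\overline D$ with $a\le b$ on $D$ outside a compact subset of $D$. Then
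$$\int_{D\cap\{a>b\}}(\kappa\omega+\ddc a)^r\wedge\omega^{n-r}\le\int_D(\kappa\omega+\ddc b)^r\wedge\omega^{n-r}.$$
\end{lemma}

\begin{proof}
By Stokes' formula, the right-hand side is unchanged when $b$ is replaced by $\max(a,b)$. On $\{a>b\}$ the measures attached to $\max(a,b)$ and to $a$ agree, by \cite{BT87}.
\end{proof}

The next estimate gains a logarithm over the Chern--Levine--Nirenberg inequality.

\begin{lemma}\label{lem-upper}
Let $1\le d\le k$ and $r=\lceil d/2\rceil\le n$. Let $L$ be a real number with $4R_d\le L\le R_{d+1}$, and let $0\le\kappa\le L^{-2}$. If $b$ is $\kappa\omega$-psh on $M$ and $|b|\le k+2$, then
$$\int_{D_{\Sigma,d}}(\kappa\omega+\ddc b)^r\wedge\omega^{n-r}\lesssim\frac{R_d^{d-2r}\,\Pi_d}{\log(L/R_d)}.$$
\end{lemma}

\begin{proof}
Put $T=\kappa\omega+\ddc b$. Since $h$ is pluriharmonic, a cut-off function of the form $\chi((h-y)/R)$ has $\ddc$ bounded by $CR^{-2}\omega$. Integration by parts and induction on $j$ give
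$$\int_{\{|h-y|\le R\}}T^j\wedge\omega^{n-j}\lesssim R^{k-2j}\qquad(y\in\R^k,\ 1\le R\le L).$$
Let $h'$ be the orthogonal projection of $h$ to $E_d$, and let $S=T^{r-1}\wedge\omega^{n-r}$. The set $\{|h'|\le R,\ |t''|\le2\}$ is covered by $O(R^{d-k}\Pi_d)$ of the above sets. Hence
\begin{equation}\label{eq-shell}
\int_{\{|h'|\le R,\ |t''|\le2\}}\omega\wedge S\lesssim R^{d-2r+2}\,\Pi_d\qquad(1\le R\le L).
\end{equation}
For a test function $\chi$ we have $\int\chi^2\ddc e^b\wedge S=-2\int\chi e^b\,d\chi\wedge d^cb\wedge S$. Expanding $\ddc e^b$ and using the Cauchy--Schwarz inequality, we get
\begin{equation}\label{eq-cacc}
\int\chi^2e^b\,T\wedge S\le\int e^b\,(d\chi\wedge d^c\chi+\kappa\chi^2\omega)\wedge S .
\end{equation}
Let $L'=\sqrt{LR_d}$ and $\ell=\log(L/R_d)$. Take $\chi=\chi_1(h')\chi_2(t'')$ with $0\le\chi_1,\chi_2\le1$ as follows. The function $\chi_2$ equals $1$ on the unit ball and is supported in the ball of radius $2$. The function $\chi_1$ equals $1$ for $|h'|\le R_d$, vanishes for $|h'|\ge L'$, and satisfies $|\nabla\chi_1|\lesssim(\ell|h'|)^{-1}$.

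Note that $d-2r\le0$. By \eqref{eq-shell}, on each of the $O(\ell)$ dyadic shells between $R_d$ and $L'$, the derivative of $\chi_1$ contributes $O(\ell^{-2}R_d^{d-2r}\Pi_d)$ to \eqref{eq-cacc}. The remaining terms are
$$\lesssim L^{-2}L'^{\,d-2r+2}\,\Pi_d\le(R_d/L)\,R_d^{d-2r}\,\Pi_d .$$
As $\chi=1$ on $D_{\Sigma,d}$, the lemma follows.
\end{proof}

Finally we recall the Monge--Amp\`ere energy; see \cite[Chapter 10]{GZ}. Let $(Z,\eta)$ be a compact K\"ahler manifold of dimension $n$. For a bounded $\eta$-psh function $v$, put
$$\mathcal E(v):=\frac1{n+1}\sum_{j=0}^n\int_Zv\,(\eta+\ddc v)^j\wedge\eta^{n-j}.$$
The functional $\mathcal E$ is increasing, concave and continuous for the uniform norm. For $v\le0$,
\begin{equation}\label{eq-energy}
\int_Z|v|\,\eta^n\le|\mathcal E(v)|\le\int_Z|v|\,(\eta+\ddc v)^n\le(n+1)|\mathcal E(v)|.
\end{equation}

\section{Ranks and fibrations}

\begin{definition}
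Let $r\ge1$ and $2r-1\le k$. We say that $V$ satisfies $(P_r)$ if, for $1\le j\le r$, every subspace of $V$ of dimension $2j-1$ has rank at least $j$.
\end{definition}

Condition $(P_r)$ forces $r\le n$. The hypothesis of Theorem \ref{thm-liouville} implies $(P_r)$ whenever $2r-1\le k$.

\begin{lemma}\label{lem-volume}
Assume $(P_r)$ and let $2r-1\le d\le k$. For every $\Sigma$, the form $\theta:=\ddc|t'|^2$ on $X$ satisfies
$$\theta^r\wedge\omega^{n-r}\ge c\prod_{j=1}^rR_{2j-1}^{-2}\ \omega^n$$
on a subset of $X$ of volume at least $1/2$.
\end{lemma}

\begin{proof}
For an orthonormal frame $e=(e_i)$, put $F_e=\sum|\alpha_{e_{i_1}}\wedge\dots\wedge\alpha_{e_{i_r}}|^2$, where the sum is over all indices with $i_j\le2j-1$. Since $\theta=2\sum_{l\le d}R_l^{-2}\,i\alpha_{e_l}\wedge\bar\alpha_{e_l}$, we have
$$\theta^r\wedge\omega^{n-r}\gtrsim F_e\prod_{j\le r}R_{2j-1}^{-2}\ \omega^n.$$
By $(P_r)$ we can choose $i_1,\dots,i_r$ successively so that the wedge product is not identically zero. Thus $\{F_e=0\}$ has volume zero for every $e$. The function $F_e(x)$ is continuous on the compact space $O(k)\times X$. Therefore $\vol\{F_e<c\}\le1/2$ for some $c>0$ independent of $e$.
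\end{proof}

The following lemma is of Castelnuovo--de Franchis type, cf.\ Catanese \cite{Cat}. The argument with jets is familiar from the Bloch--Ochiai theorem \cite{Och}.

\begin{lemma}\label{lem-fibration}
Let $W\subset V$ have minimal dimension among the subspaces with $\dim W>2\rk W$, and let $r=\rk W$. Then $V$ satisfies $(P_r)$. Moreover, there are a smooth K\"ahler modification $X'\to X$ and a holomorphic surjection $f:X'\to Y$ with connected fibers onto a projective manifold of dimension $r$, such that $W\subset f^*H^1(Y,\R)$.
\end{lemma}

\begin{proof}
We have $r\ge1$, and the first assertion follows from minimality. Choose $w_1,\dots,w_r\in W$ and $x_0\in X$ such that $\Omega:=\alpha_{w_1}\wedge\dots\wedge\alpha_{w_r}$ does not vanish at $x_0$. Near $x_0$ write $\alpha_{w_i}=dz_i$. For $w\in W$ the form $\alpha_w$ is closed and $\alpha_w\wedge\Omega=0$, so $\alpha_w=dF_w(z_1,\dots,z_r)$ near $x_0$.

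If $g$ is meromorphic on $X$ and $dg\wedge\Omega=0$, then $dg=\sum g_i\alpha_{w_i}$ with $g_i$ meromorphic on $X$. The same holds with $\alpha_w$ in place of $dg$. By induction, all derivatives $\partial^IF_w$ with $|I|\ge1$ extend meromorphically to $X$.

We claim that their differentials at $x_0$ span a space of dimension $r$. Otherwise there is $\zeta\in\C^r\setminus\{0\}$ with $\partial_\zeta\partial^IF_w(x_0)=0$ for all $w$ and all $|I|\ge1$. Then $\partial_\zeta F_w$ is a constant $\varphi(w)$. The real linear map $\varphi:W\to\C$ is non-zero because $\varphi(w_i)=\zeta_i$. Its kernel $W'$ has rank at most $r-1$, and $\dim W'\ge\dim W-2>2(r-1)$. This contradicts minimality.

Thus $r$ of these functions define a dominant meromorphic map $X\dashrightarrow(\mathbb P^1)^r$, and every $\alpha_w$ with $w\in W$ vanishes on its general fibers. Resolution of singularities and Stein factorization give $f:X'\to Y$.

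Let $B\subset\Alb(X')$ be the subtorus generated by the differences of points in a smooth fiber of $f$. It does not depend on the fiber. The forms $\alpha_w$ come from $\Alb(X')/B$. The map $X'\to\Alb(X')/B$ factors through a meromorphic map on $Y$, which is holomorphic since the target is a torus. Hence the $\alpha_w$ come from $Y$.
\end{proof}

\section{Lower bounds for Monge--Amp\`ere masses}

For $0\le\eps\le1$, let $\mathcal P_\eps$ be the set of $\eps\omega$-psh functions $u$ on $M$ with $-1\le u\le0$. Let $G_\Sigma$ be the centered Gaussian probability density on $\R^k$ with covariance $\Sigma$. For $u\in\mathcal P_\eps$ we define a smooth function on $\R^k$ by
$$\bar u_\Sigma(y):=\int_MG_\Sigma(h-y)\,u\,\omega^n .$$
The main result of this section, Proposition \ref{prop-lower}, bounds a Monge--Amp\`ere mass from below in terms of the gradient of $\bar u_\Sigma$.

Since $R_1\ge1$, comparing sums with integrals gives, uniformly in $y\in\R^k$,
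\begin{equation}\label{eq-gauss}
\sum_{\gamma\in\Z^k}|D^jG_\Sigma(y+\gamma)|\lesssim R_1^{-j}\quad(j=1,2),\qquad\sum_{\gamma\in\Z^k}G_\Sigma(y+\gamma)=1+O(R_1^{-1}).
\end{equation}
The last sum is also bounded below by a positive constant. In the same way, $\bar u_\Sigma$ and its first two derivatives in the coordinates $\langle e_i,y\rangle/R_i$ are uniformly bounded.

\begin{definition}
Let $\lambda>0$. A vector $y\in\R^k$ is \emph{$\lambda$-flat} for $(u,\Sigma)$ if $\langle\Sigma^{-1}y,y\rangle=1$ and $|\partial_y\bar u_\Sigma|\le\lambda$ on $\R^k$. The matrix $\Sigma^y:=\Sigma+y\otimes y$ is then called the \emph{stretch} of $\Sigma$ along $y$.
\end{definition}

The density $G_{\Sigma^y}$ is the convolution of $G_\Sigma$ with the law of $sy$, where $s$ is a standard normal variable. Therefore
\begin{equation}\label{eq-stretch}
\Sigma\le\Sigma^y\le2\Sigma,\qquad\det\Sigma^y=2\det\Sigma,\qquad\|\bar u_{\Sigma^y}-\bar u_\Sigma\|_\infty\le\lambda .
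\end{equation}

We first compare $\bar u_\Sigma$ with an $\eps\omega$-psh function.

\begin{lemma}\label{lem-average}
Let $u\in\mathcal P_\eps$, let $\delta:=R_1^{-1}+\eps$, and put
$$u_\Sigma(x):=\frac{\sum_\gamma G_\Sigma(\gamma)u(\gamma x)}{\sum_\gamma G_\Sigma(\gamma)}\in\mathcal P_\eps .$$
Then $u_\Sigma\le\bar u_\Sigma\circ h+C\delta$ on $M$, and
$$\int_{\{|h-y|\le1\}}|u_\Sigma-\bar u_\Sigma\circ h|\,\omega^n\lesssim\delta\qquad\text{for every }y\in\R^k.$$
\end{lemma}

\begin{proof}
Fix $y$ and put $G=G_\Sigma(h-y)$. Let $\phi=p_*(Gu)$, where $p_*$ denotes summation over the fibers. This is a bounded function on $X$ with mean $\bar u_\Sigma(y)$. In the sense of distributions,
$$\Delta\phi=p_*(G\Delta u)+2\,\mathrm{div}\,p_*(u\nabla G)-p_*(u\Delta G).$$
The first term is at least $-C\eps$. By \eqref{eq-gauss}, both $p_*(u\nabla G)$ and $p_*(u\Delta G)$ are $O(R_1^{-1})$. The Green function of $(X,\omega)$, normalized to be nonnegative, is bounded in $W^{1,1}$ uniformly in the pole. Green's formula thus gives $\phi\le\bar u_\Sigma(y)+C\delta$ almost everywhere. Since $\phi$ has mean $\bar u_\Sigma(y)$, it follows that $\|\phi-\bar u_\Sigma(y)\|_{L^1(X)}\lesssim\delta$.

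On $\{|h-y|\le1\}$ the map $p$ has bounded multiplicity. On this set, $u_\Sigma-\phi\circ p$ and $\bar u_\Sigma\circ h-\bar u_\Sigma(y)$ are $O(R_1^{-1})$ by \eqref{eq-gauss}. This proves the integral estimate, and proves the upper bound almost everywhere. The upper bound then holds everywhere because $u_\Sigma$ is quasi-psh.
\end{proof}

The function $u_\Sigma$ may be far below $\bar u_\Sigma\circ h$ on thin sets. The next proof therefore uses the upper bound everywhere, but a lower bound only in measure. From now on we put
$$A:=2k(k+2)+4 .$$

\begin{proposition}\label{prop-lower}
Assume $(P_r)$ and let $2r-1\le d\le k$. There is $\lambda_0>0$ with the following property. Let $0<\lambda\le\lambda_0$, $\eps\le\lambda^A$, $R_1\ge\lambda^{-A}$ and $u\in\mathcal P_\eps$. Suppose that $E_d$ contains no $\lambda$-flat vector for $(u,\Sigma)$. Then there are an open set $D\subset D_{\Sigma,d}$ and a function $b$ on $M$ such that:

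(i) $b/(k+2)$ lies in $\mathcal P_\eps$, is invariant under every $\gamma$ which preserves $u$, and is bounded below by a countable convex combination of $0$ and of translates of $u$;

(ii) $b\le-\lambda^3$ on $D$;

(iii) with $\kappa:=(k+2)\eps+C\lambda^{-2k-4}R_{d+1}^{-2}$, where $C\geq 1$, we have
$$\int_D(\kappa\omega+\ddc b)^r\wedge\omega^{n-r}\gtrsim\lambda^{A-4}\prod_{i=1}^kR_i\prod_{j=1}^rR_{2j-1}^{-2}.$$
\end{proposition}

\begin{proof}
Write $\bar u_\Sigma\circ h=U(t',t'')$. Then $U\le0$ and $\|U\|_{C^2}\lesssim1$. Let $\nabla'$ be the gradient in $t'$, and put $\mu:=\lambda^{k+2}$. We decrease $\lambda_0$ whenever necessary.

\emph{Step 1: choice of the translates.} Let $\nu\in\R^d$ be a unit vector. By hypothesis $\sup|\langle\nu,\nabla'U\rangle|>\lambda$. Since $U$ is bounded, $\inf|\langle\nu,\nabla'U\rangle|=0$. So the image of $\nabla'U$ has width greater than $\lambda$ in every direction.

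We can therefore choose points $s_0,\dots,s_d\in\R^k$ whose gradients $\xi_j:=\nabla'U(s_j)$ satisfy $|\xi_0|\ge\lambda$, with each $\xi_j$, $j\geq 1$, at distance at least $\lambda/2$ from the affine span of the previous ones. The simplex with these vertices has bounded diameter and volume $\gtrsim\lambda^d$. It thus contains a ball of radius $\mu$, with center $\xi$ say. Hence
\begin{equation}\label{eq-simplex}
\min_j\langle\xi_j-\xi,t'\rangle\le-\mu|t'| .
\end{equation}
Choose $\gamma_j\in\Z^k$ whose coordinates $\langle e_i,\gamma_j\rangle/R_i$ are within $O(R_1^{-1})$ of those of $s_j$, and put $u_j:=u_\Sigma\circ\gamma_j$. The conclusions of Lemma \ref{lem-average} hold with $u_j$ and $U(s_j+t)$ in place of $u_\Sigma$ and $\bar u_\Sigma\circ h$, and $\delta\le2\lambda^A$.

Let $U_*=\max_jU(s_j)$. Let $\rho=c_1\mu$, with $c_1$ a small constant, and let $\sigma=\mu\rho$. Define $D:=\{|t'|<\rho,\ |t''|<\rho^2\}$ and
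\begin{align*}
b&:=u_0+\max_{0\le i\le d}\Big(\sum_{j\ne i}u_j+U(s_i)-U_*\Big),\qquad b':=b+\sigma\frac{|t''|^2}{\rho^4},\\
a&:=u_0+\sum_{j=0}^du_j-U_*-\langle\xi,t'\rangle+\frac\sigma2+\frac{\sigma|t'|^2}{8\rho^2}.
\end{align*}
For an index $i$ with $U(s_i)=U_*$ we have $u_0+\sum_{j\ne i}u_j\le b\le u_0$. This gives (i). Since $U\le0$, $|\nabla U(s_0)|\ge\lambda$ and $|\nabla^2U|\lesssim1$, we have $U(s_0)\le-c\lambda^2$. Hence $u_0\le-c\lambda^2+C(\rho+\delta)\le-\lambda^3$ on $D$, which gives (ii).

\emph{Step 2: the bump.} By construction,
$$a-b'=\min_j\big(u_j-U(s_j)-\langle\xi,t'\rangle\big)+\frac\sigma2+\frac{\sigma|t'|^2}{8\rho^2}-\sigma\frac{|t''|^2}{\rho^4}.$$
On $D$, Taylor's formula gives $|U(s_j+t)-U(s_j)-\langle\xi_j,t'\rangle|\le C\rho^2$. We fix $c_1$ so that this is at most $\sigma/16$. Note that $\delta/\sigma\to0$ as $\lambda\to0$. By \eqref{eq-simplex} and the upper bound of Lemma \ref{lem-average}, on $D$ we have
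$$a-b'\le-\mu|t'|+\frac{3\sigma}4-\sigma\frac{|t''|^2}{\rho^4}.$$
The right-hand side is at most $-\sigma/4$ on $\partial D$. So $a\le b'$ outside a compact subset of $D$.

Next let $D_0=\{|t'|\le c_2\sigma,\ |t''|\le\rho^2/2\}\subset D$, with $c_2$ so small that $|\langle\xi_j-\xi,t'\rangle|\le\sigma/16$ on $D_0$. Then $D_0=h^{-1}(B)$, where $B\subset\R^k$ is convex, has Lebesgue measure
$$|B|\gtrsim\mu^{2k}\prod_iR_i=\lambda^{A-4}\prod_iR_i,$$
and contains a ball of radius $\gtrsim\mu^2R_1\ge\lambda^{-1}$. Every translate of $B$ therefore contains $(1+O(\lambda))|B|$ lattice points. Consequently
\begin{equation}\label{eq-count}
\vol(D_0\cap p^{-1}Z)\ge\tfrac9{10}|B|\vol Z\qquad\text{for every measurable }Z\subset X .
\end{equation}
By Lemma \ref{lem-average}, $\int_{D_0}|u_j-U(s_j+t)|\,\omega^n\lesssim\delta|B|$. Outside a subset of $D_0$ of volume at most $|B|/10$, we thus have $u_j\ge U(s_j+t)-\sigma/16$ for all $j$. At such points
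$$a-b'\ge-\frac{3\sigma}{16}+\frac\sigma2-\frac\sigma4>0 .$$

\emph{Step 3: comparison.} Both $a$ and $b'$ are $(k+2)\eps\omega$-psh. Since $\sigma/\rho^2=1/c_1$ and $\sigma/\rho^4\lesssim\mu^{-2}$,
$$(k+2)\eps\omega+\ddc a\ge c\,\ddc|t'|^2,\qquad(k+2)\eps\omega+\ddc b'\le\kappa\omega+\ddc b .$$
Let $Z\subset X$ be the set given by Lemma \ref{lem-volume}. By \eqref{eq-count} and Step 2, the set $D_0\cap p^{-1}Z\cap\{a>b'\}$ has volume at least $|B|/3$. Lemma \ref{lem-comp} applied to $a$ and $b'$ now yields (iii).
\end{proof}

\section{Parabolic coverings}

In this section we prove Theorem \ref{thm-liouville}. We first show that a large gap between two consecutive radii produces a flat vector below the gap.

\begin{lemma}\label{lem-gap}
Let $1\le d\le k$ and assume $(P_r)$ for $r=\lceil d/2\rceil$. After decreasing $\lambda_0$, the following holds. If $\lambda\le\lambda_0$, $u\in\mathcal P_\eps$, $R_1\ge\lambda^{-A}$ and
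$$\min(R_{d+1},\eps^{-1/2})\ge R_d\exp(\lambda^{-A}),$$
then $E_d$ contains a $\lambda$-flat vector for $(u,\Sigma)$.
\end{lemma}

\begin{proof}
Suppose not. The hypothesis implies $\eps\le\lambda^A$, so Proposition \ref{prop-lower} provides $D$, $b$ and $\kappa$. Since $R_{2j}\ge R_{2j-1}$, for both parities of $d$ we have
$$\prod_{i\le k}R_i\prod_{j\le r}R_{2j-1}^{-2}\ge R_d^{d-2r}\,\Pi_d .$$
Put $L=R_d\exp(\lambda^{-A}/2)$. For small $\lambda$ we have $4R_d\le L\le R_{d+1}$ and $\kappa\le L^{-2}$. Comparing Proposition \ref{prop-lower}(iii) with Lemma \ref{lem-upper} gives $\lambda^{A-4}\lesssim\lambda^A$. This is false for small $\lambda$.
\end{proof}

We now use such vectors to double the smallest radius at a small cost. Put
$$Q(w):=\exp\big(w^{1/(4A)}\big).$$
Given $\lambda_0$, we say that $u\in\mathcal P_\eps$ has \emph{property $(F_w)$} if $E_d$ contains a $\lambda$-flat vector for $(u,\Sigma)$ whenever $1\le d\le k$, $\lambda\le\lambda_0$ and
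$$R_1\ge\lambda^{-A},\qquad R_k\le Q(w),\qquad\min\big(R_{d+1},Q(w)\big)\ge R_d\exp(\lambda^{-A}).$$

\begin{proposition}\label{prop-double}
There are $\beta>0$ and $w_0\ge1$, depending only on $k$ and $\lambda_0$, with the following property. Let $w\ge w_0$, let $u$ have property $(F_w)$, and let $\Sigma$ satisfy $w\le R_1<2w$ and $R_k\le Q(w)$. Then there is a matrix $\Sigma^+$ whose radii satisfy $2w\le R_1^+<4w$ and $R_k^+\le Q(w)$, and such that
$$\|\bar u_{\Sigma^+}-\bar u_\Sigma\|_\infty\lesssim w^{-\beta}.$$
\end{proposition}

\begin{proof}
Let $\beta=\big(8A^2(A+1)^{k-1}\big)^{-1}$. For $1\le d\le k$ put
$$\lambda_d=w^{-\beta(A+1)^{d-1}},\qquad\Lambda_d=\lambda_d^{-A},\qquad\Lambda_0=1 .$$
Then $\Lambda_1\le\dots\le\Lambda_k=w^{1/(8A)}$ and $\Lambda_{d-1}\lambda_d\le w^{-\beta}$. Take $w_0$ so large that $\lambda_1\le\lambda_0$ and $2w\exp(k\Lambda_k)\le Q(w)$ for all $w\ge w_0$.

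As long as $R_1<2w$, we perform the following step. Let $d$ be the least index with $R_{d+1}\ge R_de^{\Lambda_d}$, which exists because $R_{k+1}=\infty$. By minimality,
\begin{equation}\label{eq-Rd}
R_d\le2w\exp\big((d-1)\Lambda_{d-1}\big),
\end{equation}
so $R_de^{\Lambda_d}\le Q(w)$. By $(F_w)$ there is a $\lambda_d$-flat vector in $E_d$. We stretch $\Sigma$ along it, and call this a step of type $d$.

By \eqref{eq-stretch}, no step decreases any $R_i$. A step of type $d$ changes $\Sigma$ only on $E_d$, where the new radii are at most $\sqrt2R_d\le\min(R_{d+1},Q(w))$. It therefore preserves the inequality $R_k\le Q(w)$ and multiplies $R_1\cdots R_d$ by exactly $\sqrt2$.

This product is always at least $w^d$, and \eqref{eq-Rd} holds before each step of type $d$. So there are $O(\Lambda_{d-1})$ steps of type $d$. The process stops with $2w\le R_1<2\sqrt2\,w$. By \eqref{eq-stretch}, the total change of $\bar u_\Sigma$ is $\lesssim\sum_d\Lambda_{d-1}\lambda_d\lesssim w^{-\beta}$.
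\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm-liouville}]
By Lemma \ref{lem-gap} with $\eps=0$, every $u\in\mathcal P_0$ has property $(F_w)$ for all $w$. Let $w\ge w_0$ and $\Sigma_0=w^2\mathrm{Id}$. Applying Proposition \ref{prop-double} with $w,2w,4w,\dots$, we obtain matrices $\Sigma_j$ whose smallest radius tends to infinity and which satisfy $\|\bar u_{\Sigma_j}-\bar u_{\Sigma_0}\|_\infty\lesssim w^{-\beta}$. By \eqref{eq-gauss}, $\nabla\bar u_{\Sigma_j}\to0$ uniformly. Hence
\begin{equation}\label{eq-osc}
\sup\bar u_{\Sigma_0}-\inf\bar u_{\Sigma_0}\le Cw^{-\beta}\qquad\text{for every }u\in\mathcal P_0 .
\end{equation}
Fix $w$ so large that $Cw^{-\beta}<1/2$ and $\int_MG_{\Sigma_0}(h)\,\omega^n>1/2$. Choose a compact set $K\subset M$ with $\int_KG_{\Sigma_0}(h)\,\omega^n\ge1/2$.

Suppose that $v$ is a non-constant psh function on $M$ with $\sup v=0$. By the maximum principle, $s:=-\max_Kv>0$. The function $u=\max(v/s,-1)$ lies in $\mathcal P_0$ and equals $-1$ on $K$. So $\bar u_{\Sigma_0}(0)\le-1/2$.

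On the other hand $\sup u=0$. There are thus $\gamma_j\in\Z^k$ and points $x_j$ in a fixed compact set with $u(\gamma_jx_j)\to0$. By Hartogs' lemma and the maximum principle, $u\circ\gamma_j\to0$ in $L^1_{\rm loc}$. Hence $\bar u_{\Sigma_0}(\gamma_j)\to0$, which contradicts \eqref{eq-osc}.
\end{proof}

We close the section with two examples.

\begin{example}\label{ex-product}
Let $X=C_1\times C_2$ be a product of curves of genus two. Let $V$ be the graph of an isomorphism $H^1(C_1,\R)\to H^1(C_2,\R)$ defined over $\mathbb Q$. The fibers of both projections lift to $\Z^4$-coverings, which are not parabolic.

For $v\in V\setminus\{0\}$ we have $\alpha_v=\alpha_1+\alpha_2$, with $\alpha_i$ a non-zero form on $C_i$. Let $\alpha_1'+\alpha_2'$ be another such form. If their wedge product vanishes, then $\alpha_1'/\alpha_1=\alpha_2'/\alpha_2$, and so this ratio is constant. Subspaces of rank one therefore have dimension at most two. By Theorem \ref{thm-liouville}, the $\Z^4$-covering of $X$ defined by $V$ is parabolic.
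\end{example}

\begin{example}\label{ex-heis}
A parabolic covering may have a nilpotent deck group whose degree of growth exceeds $2n$. Let $H$ be the integral Heisenberg group and $z$ a generator of its center. Let $\widetilde C\to C$ be an $H$-covering of a curve of genus two. Let $M$ be the quotient of $\widetilde C\times\C$ by the map $(x,\zeta)\mapsto(zx,\zeta-1)$.

Then $M$ is a Galois covering of the surface $C\times\C/\Z[i]$ with group $H\times\Z$, which has growth of degree $5$. It is also a principal $\C$-bundle over the open Riemann surface $C_0=\widetilde C/\langle z\rangle$, hence $M\simeq C_0\times\C$. As $C_0$ is a $\Z^2$-covering of $C$, the manifold $M$ is parabolic.
\end{example}

\section{Existence of bounded plurisubharmonic functions}

The main step towards Theorem \ref{thm-converse} is the following special case.

\begin{proposition}\label{prop-exist}
Assume that $k=2n+1$ and that $V$ satisfies $(P_n)$. Then $M$ carries a non-constant bounded psh function.
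\end{proposition}

Under these assumptions Lemma \ref{lem-gap} applies for every $d\le2n$, but not for $d=k$. An energy bound will take its place. For an integer $N\ge1$, let $X_N:=M/N\Z^k$, a compact K\"ahler manifold. We regard functions on $X_N$ as functions on $M$, and $\mathcal E$ denotes the energy on $(X_N,\eps\omega)$.

\begin{lemma}\label{lem-top}
Keep the assumptions of Proposition \ref{prop-exist} and let $C_1>0$. After decreasing $\lambda_0$ in terms of $C_1$, the following holds. Let $\lambda\le\lambda_0$ and $0<\eps\le\lambda^A$. Let $u\in\mathcal P_\eps$ be a function on $X_N$ with $|\mathcal E(u)|\le C_1$. If $R_1\ge\lambda^{-A}$ and $2R_k<N$, there is a $\lambda$-flat vector for $(u,\Sigma)$.
\end{lemma}

\begin{proof}
Suppose not, and apply Proposition \ref{prop-lower} with $d=k$ and $r=n$. The function $v=b/(k+2)$ is defined on $X_N$. Since $\mathcal E$ is increasing, concave and invariant under deck transformations, (i) gives $|\mathcal E(v)|\le C_1$.

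The set $D\subset\{|h|\le R_k\}$ injects into $X_N$. Since $k=2n+1$, we have $\prod_{i\le k}R_i\prod_{j\le n}R_{2j-1}^{-2}\ge R_k\ge\lambda^{-A}$. By (ii), (iii) and \eqref{eq-energy},
$$\lambda^{-4}\lesssim\int_D(\eps\omega+\ddc v)^n\lesssim\lambda^{-3}\int_{X_N}|v|\,(\eps\omega+\ddc v)^n\lesssim C_1\lambda^{-3}.$$
This is false for small $\lambda$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-exist}]
Fix a smooth function $g$ with $-1\le g\le0$, supported in a small ball of $M$ which injects into $X$, and equal to $-1$ on a smaller ball $B_0$. For small $\eps>0$, choose an integer $N\ge\eps^{-n-2}$ and view $g$ as a function on $X_N$ supported in one ball. Let $u=u^\eps$ be the largest $\eps\omega$-psh function on $X_N$ lying below $g$. Then $u\in\mathcal P_\eps$ and $u=-1$ on $B_0$.

The Monge--Amp\`ere measure of the envelope is
$$(\eps\omega+\ddc u)^n=\mathbf 1_{\{u=g\}}(\eps\omega+\ddc g)^n;$$
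see \cite[Corollary 3.4]{DT}. Hence \eqref{eq-energy} gives
\begin{equation}\label{eq-bounded}
\eps^n\int_{X_N}|u|\,\omega^n\le|\mathcal E(u)|\le\int_{X_N}|g|\,\big|(\eps\omega+\ddc g)^n\big|\le C_1,
\end{equation}
with $C_1$ independent of $\eps$ and $N$. We fix $\lambda_0$ so that Lemmas \ref{lem-gap} and \ref{lem-top} apply.

Put $\ell=\log(1/\eps)$. If $w\le\ell^{2A}$ and $\eps$ is small, then $Q(w)\le e^{\sqrt\ell}\le\eps^{-1/2}$. For such $w$ the function $u$ has property $(F_w)$, by Lemma \ref{lem-gap} for $d<k$ and by Lemma \ref{lem-top} for $d=k$.

Fix $w_1\ge w_0$ and let $\Sigma_0=w_1^2\,\mathrm{Id}$. Apply Proposition \ref{prop-double} with $w=w_1,2w_1,\dots$ as long as $w\le\ell^{2A}$. We reach a matrix $\Sigma_1$ with
$$R_1\ge\ell^{2A},\qquad R_k\le\eps^{-1/2},\qquad\|\bar u_{\Sigma_1}-\bar u_{\Sigma_0}\|_\infty\le Cw_1^{-\beta}.$$
Now let $m=\lceil(2n+2)\log_2(1/\eps)\rceil$. We stretch $m$ more times, using Lemma \ref{lem-top} with $\lambda=\ell^{-2}$. This is allowed because the radii stay below $2^{m/2}\eps^{-1/2}$, which is less than $N/2$ for small $\eps$. The resulting matrix $\Sigma_2$ satisfies
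$$\det\Sigma_2\ge\eps^{-2n-2},\qquad\|\bar u_{\Sigma_2}-\bar u_{\Sigma_1}\|_\infty\le m\ell^{-2}\lesssim\ell^{-1}.$$
Its radii are at most $N$, so $\sum_{\gamma\in N\Z^k}G_{\Sigma_2}(y+\gamma)\lesssim(\det\Sigma_2)^{-1/2}$ for all $y$. By \eqref{eq-bounded},
$$|\bar u_{\Sigma_2}(0)|\lesssim\eps^{n+1}\int_{X_N}|u|\,\omega^n\le C_1\eps .$$
Altogether,
\begin{equation}\label{eq-final}
\limsup_{\eps\to0}\int_MG_{\Sigma_0}(h)\,|u^\eps|\,\omega^n\le Cw_1^{-\beta}.
\end{equation}
Choose $w_1$ so large that $Cw_1^{-\beta}<1/2<\int_MG_{\Sigma_0}(h)\,\omega^n$. Along a sequence $\eps\to0$, the functions $u^\eps$ converge in $L^1_{\rm loc}(M)$ to a psh function $u^0$ with values in $[-1,0]$. It equals $-1$ on $B_0$, and \eqref{eq-final} shows that it is not identically $-1$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm-converse}]
Theorem \ref{thm-liouville} says that (i) implies (ii). Lemma \ref{lem-fibration} shows that (ii) implies (iii). Conversely (iii) implies (ii), since $V\cap f^*H^1(Y,\R)$ has rank at most $\dim Y$.

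It remains to deduce (i) from (ii). Let $r$ and $f:X'\to Y$ be given by Lemma \ref{lem-fibration}. The space $V\cap f^*H^1(Y,\R)$ is defined over $\mathbb Q$ and has dimension at least $2r+1$. Choose $2r+1$ independent integral classes on $Y$ whose pull-backs lie in $V$. They define a $\Z^{2r+1}$-covering $M_Y\to Y$. Ranks are preserved by $f^*$, so their span satisfies $(P_r)$. By Proposition \ref{prop-exist}, there is a non-constant bounded psh function on $M_Y$.

Let $M'=M\times_XX'$. The chosen classes vanish on $\pi_1(M')$, so $f$ lifts to a holomorphic map $M'\to M_Y$. This map is surjective. Indeed, $f$ has connected fibers, so $X'\times_YM_Y$ is connected, and it is covered by $M'$. Pulling back, we get a non-constant bounded psh function on $M'$. It descends to $M$ because $M'\to M$ is a proper modification.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-simple}]
If $k>2n$, condition (ii) of Theorem \ref{thm-converse} holds with $W=V$. Suppose that $k\le2n$ and that (iii) holds. Then $\dim Y<n$ and $\Alb(Y)\ne0$. The induced surjection $\Alb(X)\to\Alb(Y)$ is an isogeny, since $\Alb(X)$ is simple. So the image of $X$ in $\Alb(Y)$ has dimension $n$. This is impossible, because the map $X\to\Alb(Y)$ factors through $Y$.
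\end{proof}

\end{document}
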